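# Localization of superradiance at a photonic band edge beyond the semiclassical approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mean-field theory predicts that inverted atoms radiating near a photonic band edge retain a macroscopic polarization. Whether the exact quantum evolution does so has remained open. We show that it does for the isotropic band-edge model of John and Quang. As the number of atoms grows, the distribution of the inversion converges, uniformly over all times, to that of one semiclassical orbit with a random delay. This orbit separates into outgoing light and a rotating atom-photon bound state. An exact sum rule keeps the quantum system near that bound state forever. No Markov, weak-coupling or factorization approximation is used.

## I. INTRODUCTION

An inverted atomic ensemble in free space emits a burst of light and ends in its ground state. At the edge of a photonic band, the reservoir has a long memory and can bind light to the atoms. John and Quang (1995) integrated the **mean-field equations** for this situation. They found that part of the excitation stays localized and that an arbitrarily small initial polarization becomes macroscopic. In their review of non-Markovian open quantum systems, de Vega and Alonso (2017, Sec. VII.E) identify the analysis of this symmetry breaking beyond the semiclassical approximation as an open problem. We solve it here for the original model, in the limit of many atoms.

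### A. Earlier approaches

The closest work is that of Vats and John (1998). They included vacuum fluctuations by matching an initial quantum stage to a later semiclassical stage, as is done in free space (Gross and Haroche, 1982), and obtained a steady polarization with a random phase. This physical picture is theirs. Their calculation does not control the matching, the approach to a steady state, or the quantum corrections at late times.

**Exact treatments** of band-edge reservoirs cover few excitations (Cascio *et al.*, 2019; Lanuza and Schneble, 2024) or stationary bound states (Shi *et al.*, 2016). González and Rivas (2026) reach a thousand atoms numerically for a Lorentzian reservoir, which traps no light.

**Rigorous mean-field limits** for Dicke-type models generally concern fixed times (Hepp and Lieb, 1973; Mori, 2013; Carollo and Lesanovsky, 2021). They do not reach the burst considered here, whose delay diverges in the natural time unit. Malz, Trivedi, and Cirac (2022) obtained a result valid at all times for the Markovian Dicke master equation, whose final state is the ground state. The band-edge problem has a continuous family of possible final states, and one must show that the quantum system selects one and does not drift along the family.

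Section II states the model and the results. Sections III and IV treat the onset and the burst. Section V determines the long-time behavior of the semiclassical orbit, and Sec. VI transfers it to the quantum evolution.

## II. CHARACTERIZATION OF THE PROBLEM

### A. Hamiltonian and relevant scales

Consider $M$ two-level atoms with collective spin $\mathbf J$, detuned by $\delta$ from a band edge with spectral density $\beta^{3/2}/(\pi\sqrt\omega)$, $\omega>0$. Frequencies are measured from the edge in units of $\beta M^{2/3}$. With $\Delta_M=\delta/(\beta M^{2/3})$ and $g(\omega)=(\pi^2\omega)^{-1/4}$,

$$
H=\Delta_M\Big(J_z+\frac M2\Big)+\int_0^\infty\!\omega\,a^\dagger a\,d\omega+\frac1{\sqrt M}\int_0^\infty\! g\,(a^\dagger J_-+J_+a)\,d\omega. \tag{1}
$$

In the initial state $\psi_0$, all atoms are excited and the field is in its vacuum. We write $\psi_t=e^{-iHt}\psi_0$, with expectations $\langle\cdot\rangle_t$. We assume

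$$
\Delta_M\to\Delta>\Delta_0:=-4^{-2/3}\approx-0.397 .
$$

Any fixed physical detuning, of either sign, corresponds to $\Delta=0$.

Let $\mathfrak h=L^2(0,\infty)$, and let $\mathfrak h_1$ be the subspace with finite norm $\|c\|_1=\|(1+\omega)^{1/2}c\|$. For $z\notin[0,\infty)$,

$$
\int_0^\infty\frac{g^2\,d\omega}{\omega-z}=\frac1{k(z)},\qquad k(z)=\sqrt{-z},\quad \mathrm{Re}\,k>0 . \tag{2}
$$

In particular, $|\langle g,c\rangle|^2\le\kappa^{-1}\|(\omega+\kappa^2)^{1/2}c\|^2$ for every $\kappa>0$. Thus Eq. (1) defines a self-adjoint form sum at each value of the conserved excitation number $N$. The state $\psi_t$ has $N=M$.

### B. Heisenberg equations and a sum rule

Define

$$
S=\frac{J_-}M,\quad W=-\frac{2J_z}M,\quad n=\frac{1+W}2,\quad b=\frac a{\sqrt M},\quad b(f)=\int\bar f\,b,
$$

and set $F=b(g)$, $\nu=\int b^\dagger b$ and $h=\int\omega\,b^\dagger b$. On the form domain,

$$
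i\dot S=\Delta_MS+WF,\qquad i\dot b=\omega b+gS,\qquad \dot W=2i(S^\dagger F-F^\dagger S). \tag{3}
$$

We have $S^\dagger S=(1-n)(n+1/M)$ and $F^\dagger F\le\nu+h$. In the sector $N=M$, we also have $\nu=n$, and the conserved operator

$$
\mathcal E=H/M-\Delta_M=h+F^\dagger S+S^\dagger F-\Delta_Mn
$$

has mean zero in $\psi_t$. For $\kappa>0$, put

$$
A(\omega)=(\omega+\kappa^2)^{1/2}\Big[b(\omega)+\frac{gS}{\omega+\kappa^2}\Big],\qquad w_\kappa=\kappa^3+\Delta_M\kappa .
$$

Completing squares with Eq. (2) gives, in the same sector,

$$
\mathcal E=\int A^\dagger A\,d\omega+\frac{(W-w_\kappa)^2-(1+w_\kappa)^2}{4\kappa}-\frac{1-n}{\kappa M}. \tag{4}
$$

### C. Semiclassical equations

The classical counterpart of Eq. (3), for $X=(s,c)\in\mathbb C\oplus\mathfrak h_1$, is

$$
i\dot s=\Delta s+wE,\qquad i\dot c=\omega c+gs,\qquad E=\langle g,c\rangle,\quad w=2\|c\|^2-1. \tag{5}
$$

It implies $\dot w=-4\,\mathrm{Im}(\bar sE)$. Eliminating $c$ gives the equations of John and Quang, with memory kernel $\alpha(t)=\int g^2e^{-i\omega t}d\omega=e^{-i\pi/4}/\sqrt{\pi t}$ for $t>0$. A solution that tends to $X=0$ in the past obeys the conservation laws

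$$
4|s|^2+w^2=1,\qquad \|\omega^{1/2}c\|^2+2\,\mathrm{Re}(\bar sE)=\Delta\|c\|^2, \tag{6}
$$

and therefore stays bounded. The **bound states** are

$$
s=s_0e^{i\kappa^2\tau},\qquad c=-\frac{gs}{\omega+\kappa^2},\qquad w=\kappa^3+\Delta\kappa,\qquad \|c\|^2=\frac{1-w^2}{8\kappa^3}. \tag{7}
$$

Here $w$ is an independent spin variable, since some photons may have escaped.

The inverted state $X=0$ is unstable. Its characteristic equation $z-\Delta=1/k(z)$, or $k^3+\Delta k+1=0$, has a nonreal conjugate pair of roots $z_\pm$, with $\gamma=\mathrm{Im}\,z_+>0$. At $\Delta=0$, $z_\pm=e^{\pm i\pi/3}$. The corresponding amplitudes satisfy

$$
Z_\pm(X)=s+\int\frac{g\,c}{\omega-z_\pm}\,d\omega,\qquad i\dot Z_\pm=z_\pm Z_\pm+(1+w)E. \tag{8}
$$

Let $t_M=\ln M/(2\gamma_M)$, where $\gamma_M$ is computed with $\Delta_M$.

### D. Results

**Theorem 1 (semiclassical orbit).** *Equation (5) has exactly one solution with $\|X(\tau)\|=O(e^{\gamma\tau/2})$ and $e^{iz_+\tau}Z_+\to1$ as $\tau\to-\infty$. There exist $\kappa>0$ and $0\ne c_{\rm out}\in\mathfrak h_1$ such that, as $\tau\to+\infty$,*

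$$
w(\tau)\to w_\infty=\kappa^3+\Delta\kappa\in(0,1],\qquad
\Big\|c(\tau)+\frac{gs(\tau)}{\omega+\kappa^2}-e^{-i\omega\tau}c_{\rm out}\Big\|_1\to0. \tag{9}
$$

*If $\Delta\le0$, then $w_\infty<1$. If $\Delta=0$, then $1/5<w_\infty<1$.*

We say that $x_M(t)$ *vanishes at late times* if

$$
\lim_{\tau\to\infty}\ \limsup_{M\to\infty}\ \sup_{t\ge t_M+\tau}|x_M(t)|=0 .
$$

**Theorem 2 (quantum evolution).** *Let $w(\tau)$, $\kappa$ and $w_\infty$ be as in Theorem 1.*

*(a) Let $\Theta$ have the Gumbel law $\mathbb P(\Theta\le x)=\exp(-e^{-x})$. For every continuous $f$ on $[-1,1]$,*

$$
\lim_{M\to\infty}\ \sup_{t\ge0}\Big|\langle f(W)\rangle_t-\mathbb E\,f\big(w(t-t_M-\Theta/2\gamma)\big)\Big|=0 .
$$

*(b) For fixed real $u$ and fixed $f$ with $(1+\omega)^{-1/2}f\in\mathfrak h$, the following quantities vanish at late times:*

$$
\|(W-w_\infty)\psi_t\|,\qquad
\Big\|\Big[b(f)+\Big\langle f,\frac g{\omega+\kappa^2}\Big\rangle S\Big]\psi_t\Big\|,
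$$

$$
\langle\psi_0,S^\dagger(t+u)S(t)\psi_0\rangle-\tfrac14(1-w_\infty^2)\,e^{-i\kappa^2u}.
$$

*(c) The number $w_\infty$ depends continuously on $\Delta$. Hence $w_\infty<1$ on an interval $(\Delta_0,\Delta_1)$ with $\Delta_1>0$.*

Number conservation forces $\langle J_-\rangle_t=0$. The symmetry breaking therefore appears as long-range order: $\langle J_+J_-\rangle_t/M^2$ stays near $(1-w_\infty^2)/4>0$. The polarization oscillates at a frequency $\kappa^2$ below the edge and is accompanied by the photon cloud of Eq. (7). These conclusions also hold if $t\to\infty$ is taken before $M\to\infty$.

## III. ONSET OF THE EMISSION

In quantum estimates we use the detuning $\Delta_M$ in all formulas and usually omit the index. Constants $C,c_0>0$ are independent of $t$ and of large $M$.

### A. An adapted quadratic form

The linearization of Eq. (5) at $X=0$ has eigenvectors $e_\pm=(1,g/(z_\pm-\omega))$. For every $K$, it conserves

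$$
\mathcal P(X)=\|\omega^{1/2}c\|^2+2\,\mathrm{Re}(\bar sE)-\Delta|s|^2+K(\|c\|^2-|s|^2).
$$

The imaginary part of the characteristic equation gives $\|g/(\omega-z_\pm)\|=1$. Direct substitution then yields

$$
Z_\pm(e_\mp)=0,\qquad \rho:=Z_+(e_+)=1-\frac1{2k(z_+)^3},\qquad \mathcal P(e_\mp,X)=-(z_\pm+K)Z_\pm(X).
$$

Here $\rho\neq0$, since otherwise $\Delta k=-3/2$ with $k$ nonreal. Thus

$$
X=X_c+Z_+e_+/\rho+Z_-e_-/\bar\rho,\qquad Z_\pm(X_c)=0,
$$

and $\mathcal P(X)=\mathcal P(X_c)+2\,\mathrm{Re}(\chi\bar Z_+Z_-)$ for a constant $\chi$.

On the subspace $Z_\pm=0$, Eq. (8) gives $|s|\le\theta\|c\|$ with $\theta=\|\mathrm{Re}[g/(\omega-z_+)]\|<1$. For large $K$, the form $\mathcal P$ is therefore equivalent to $\|X\|^2$ on this subspace. Fix such a $K$. Then

$$
\mathcal G(X)=|Z_+|^2+|Z_-|^2+\mathcal P(X)-2\,\mathrm{Re}(\chi\bar Z_+Z_-) \tag{10}
$$

is equivalent to $\|X\|^2$ on the whole space, and $\mathcal G\ge|Z_+|^2$. The linear flow $U(\tau)$ is bounded for $\tau\ge0$ on $\ker Z_+$.

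### B. The unstable orbit

**Lemma 1.** *Every solution of Eq. (5) with $\|X\|=O(e^{\gamma\tau/2})$ at $-\infty$ has a limit $\zeta=\lim_{\tau\to-\infty}e^{iz_+\tau}Z_+$. Each $\zeta\in\mathbb C$ occurs for exactly one such solution.*

*Proof.* The nonlinearity is a smooth cubic map, of size $O(e^{3\gamma\tau/2})$. Equation (8) gives the limit, and Duhamel's formula gives

$$
X(\tau)=\frac{\zeta e^{-iz_+\tau}}\rho\,e_++\int_{-\infty}^\tau U(\tau-u)\big(-2i\|c\|^2E,\,0\big)(u)\,du .
$$

Since $\|U(\tau)\|\le Ce^{\gamma\tau}$ for $\tau\ge0$, this is a contraction on any fixed large ball of the norm $\sup_{\tau\le-T}e^{-\gamma\tau/2}\|X(\tau)\|$, once $T$ is large. Equation (6) extends the solution to all times. ∎

For $\zeta\ne0$, this solution is the orbit of Theorem 1, rotated in phase and delayed by $-\ln|\zeta|/\gamma$.

### C. Growth of the quantum fluctuations

Set $\varepsilon(t)=e^{\gamma t}/\sqrt M$. The next bound has the exact growth rate and holds through the nonlinear stage.

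**Lemma 2.** *For all $t\ge0$, $\langle n+h\rangle_t\le C\varepsilon(t)^2$. Consequently, $\|S\psi_t\|+\|F\psi_t\|+\|n\psi_t\|\le C\varepsilon(t)$.*

*Proof.* Replace $(s,c)$ by $(S,b)$ in Eqs. (8) and (10), placing adjoints on the left. In the sector $N=M$, the resulting operator is

$$
Q=\mathcal E+Z_+^\dagger Z_++Z_-^\dagger Z_--(\chi Z_+^\dagger Z_-+{\rm H.c.})+(K+\Delta)(n-S^\dagger S).
$$

Applying the bounds on $\mathcal G$ to the pair $(S\varphi,b\varphi)$ shows that

$$
c_0(n+h)\le Q\le C(n+h+1/M),\qquad Z_+^\dagger Z_+\le Q .
$$

The difference $Q-\mathcal E$ is bounded and preserves the form domain. From Eq. (3), $i\dot Z_\pm=z_\pm Z_\pm+2nF$ and $\frac d{dt}(n-S^\dagger S)=2iS^\dagger nF+{\rm H.c.}$ Therefore

$$
\dot Q=2\gamma(Z_+^\dagger Z_+-Z_-^\dagger Z_-)+(L^\dagger nF+{\rm H.c.}),
$$

where $L$ is a linear combination of $S$, $Z_+$ and $Z_-$.

Let $\varphi\in{\rm Dom}\,Q$ with $\|\varphi\|\le1$, and put $D=\langle\varphi,n(n+h)\varphi\rangle$. The operator $n$ commutes with the field, and $S$ raises it by $1/M$. Hence $\|n^{1/2}F\varphi\|^2\le D$ and $\|n^{1/2}L\varphi\|^2\le C(D+M^{-2})$, so that

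$$
\langle\varphi,\dot Q\varphi\rangle\le2\gamma\langle\varphi,Q\varphi\rangle+CD+C/M. \tag{11}
$$

To estimate $D$, use

$$
c_0D\le\langle n^{1/2}\varphi,Qn^{1/2}\varphi\rangle=\mathrm{Re}\langle n\varphi,Q\varphi\rangle-\tfrac12\langle\varphi,[n^{1/2},[n^{1/2},Q]]\varphi\rangle .
$$

Only terms $S^\dagger b(f)+{\rm H.c.}$, with $f\in\mathfrak h+\mathbb Cg$, contribute to the double commutator. They change $n^{1/2}$ by at most $M^{-1/2}$. Since $\|n\varphi\|^2\le D$, it follows that

$$
D\le C\|Q\varphi\|^2+CM^{-1}\langle\varphi,(1+Q)\varphi\rangle. \tag{12}
$$

For $\Lambda\ge1$, take $\varphi=(1+\Lambda Q)^{-1}\psi_t$ and define

$$
y(t)=\Big\langle\frac{\Lambda Q}{1+\Lambda Q}\Big\rangle_t=\Lambda\langle\varphi,Q\varphi\rangle+\Lambda^2\|Q\varphi\|^2 .
$$

The resolvent identity gives $\dot y=\Lambda\langle\varphi,\dot Q\varphi\rangle$. Fix $\Lambda$ large enough that $2\gamma\Lambda^2\|Q\varphi\|^2$ absorbs the corresponding term from Eqs. (11) and (12). Then $\dot y\le2\gamma y+C/M$. This calculation is valid for initial states in ${\rm Dom}\,H$, and its integrated form extends to $\psi_0$ by density.

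Since $y(0)\le C/M$, we obtain $y\le C\varepsilon^2$. Operator monotonicity of $x/(1+x)$, together with $Q\ge c_0n$, gives $\langle n\rangle_t\le Cy$. Finally, $h\le2\mathcal E+C(n+1/M)$ and $\langle\mathcal E\rangle_t=0$. ∎

### D. Distribution of the seed

**Lemma 3.** *For $\xi\in\mathbb C$, let $\Xi_t=\sqrt M(\bar\xi e^{iz_+t}Z_++{\rm H.c.})$. Then*

$$
\Big|\langle e^{i\Xi_t}\rangle_t-\cos^M(|\xi|/\sqrt M)\,e^{-|\xi|^2/2}\Big|\le C_{|\xi|}\,\varepsilon(t).
$$

*Proof.* The subtracted expression is the exact value at $t=0$. The total time derivative of $\Xi_t$ is $-2i\sqrt M\bar\xi e^{iz_+t}nF+{\rm H.c.}$

For $|u|\le1$, the unitary $e^{iu\Xi_t}$ is a spin rotation times a field displacement. Conjugation by it changes $n$ and $F$ by operators of norm at most $C_{|\xi|}M^{-1/2}$. By Lemma 2, the vectors $ne^{iu\Xi_t}\psi_t$ and $Fe^{iu\Xi_t}\psi_t$ have norm $O(\varepsilon)$.

Duhamel's formula for the derivative of the exponential now bounds $|\frac d{dt}\langle e^{i\Xi_t}\rangle_t|$ by $C_{|\xi|}\varepsilon^{-1}\varepsilon^2$. Integration proves the claim. ∎

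## IV. THE SUPERRADIANT BURST

### A. Commutators at different times

Let $P$ project onto $N\le2M$, and let $I$ be a bounded time interval. Starting at any time $t_0\in I$,

$$
F(t)=F_0(t)-i\int_{t_0}^t\alpha(t-u)S(u)\,du,
$$

where $F_0$ evolves freely. We have $\int_I|\langle g,e^{-i\omega t}f\rangle|^2dt\le C\|f\|^2$, with $C$ depending only on $|I|$. This follows from the Schwarz inequality for $\omega<1$ and Plancherel's theorem for $\omega>1$. Consequently,

$$
\int_I\|F(t)P\varphi\|^2dt\le C\|\varphi\|^2. \tag{13}
$$

Let $O_0$ be one of $S,S^\dagger,W,b(f),b^\dagger(f)$ at time $t_0$, with $f\in\mathfrak h$. Define

$$
\Gamma(t)=\sum_{O=S,S^\dagger,W}\|P[O_0,O(t)]P\| .
$$

Initially, $\Gamma\le C/M$. The commutators of $O_0$ with $F_0$ and $F_0^\dagger$ are numbers whose $L^2(I)$ norm is $O(1/M)$.

Commute $O_0$ with the integrated equations (3). Those equations have lowering operators on the right and raising operators on the left, so $P$ can be inserted between the factors. Equation (13) gives

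$$
\Gamma(t)\le\frac CM+C\Big(\int_{t_0}^t\Gamma^2\Big)^{1/2}.
$$

Gronwall's inequality yields $\Gamma\le C/M$ on $I$. The linear equation for $b$ extends this bound to commutators with $b(f',t)$ and its adjoint. Equation (13) also makes $PS(t)P$ and $PW(t)P$ Hölder continuous in norm, uniformly in $M$.

### B. The limiting process

**Proposition 4.** *All joint moments of $S(t_M+\tau)$, $W(t_M+\tau)$, $b(f,t_M+\tau)$ and their adjoints converge to those of $s(\tau)$, $w(\tau)$ and $\langle f,c(\tau)\rangle$. Here $(s,c)$ is the solution of Lemma 1 with a circular complex Gaussian seed, $\mathbb E|\zeta|^2=1$.*

*Proof.* We describe the limit by a measure on trajectories, in the spirit of Ammari and Nier (2008). Choose a subsequence on which all moments converge for a countable dense set of $\tau$ and $f$. By Sec. IV.A, the limit is a positive functional on a commutative algebra with bounded generators. It is therefore represented by bounded random variables $s(\tau)$, $w(\tau)$ and $c(f,\tau)$. The continuity bounds extend them to all $\tau$ and $f$, with continuous paths for $s$ and $w$.

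The field starts in its vacuum, so

$$
b(\omega,t)\psi_0=-ig\int_0^te^{-i\omega(t-u)}S(u)\psi_0\,du .
$$

By Lemma 2, $\|S(t_M+\tau)\psi_0\|\le Ce^{\gamma_M\tau}$. Thus the remote past contributes uniformly little. We may pass to the limit in the squared norms of the integrated equations for $b(f)$ and $S$, applied to $\psi_0$. This gives, almost surely, $c(f,\tau)=\langle f,c(\tau)\rangle$ and

$$
c(\tau)=-ig\int_{-\infty}^\tau e^{-i\omega(\tau-u)}s(u)\,du,\qquad i\dot s=\Delta s+wE, \tag{14}
$$

with $E(\tau)=-i\int_0^\infty\alpha(t)s(\tau-t)dt$.

It remains to identify $w$. For orthonormal $f_j$, we have $\sum_jb^\dagger(f_j)b(f_j)\le\nu$, while $\nu-n=(N-M)/M$. Testing this inequality on polynomials applied to $\psi_0$ gives $\|c(\tau)\|^2\le(1+w(\tau))/2$ almost surely. On the other hand,

$$
\langle n\rangle_t=\langle\nu\rangle_t=\int_0^t\!\!\int_0^t\alpha(u'-u)\langle\psi_0,S^\dagger(u')S(u)\psi_0\rangle\,du\,du',
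$$

with $\alpha(-t)=\overline{\alpha(t)}$. By dominated convergence, the two sides of the inequality have the same mean. They are therefore equal almost surely, and Eq. (5) holds.

Since $\mathbb E|s(\tau)|^2\le Ce^{2\gamma\tau}$, the function $e^{-\gamma\tau/2}s$ is almost surely in $L^2(-\infty,0)$. By Eq. (14), the same holds for $E$ and $\dot s$ with this weight. It follows that $s$, and then $E$ and $\dot s$, are $O(e^{\gamma\tau/2})$. The function $c+gs/(\omega+1)$ evolves with source $g(i\dot s+s)/(\omega+1)\in\mathfrak h_1$. Hence $\|c\|_1=O(e^{\gamma\tau/2})$, and Lemma 1 applies.

Convergence of moments to a compactly supported law implies convergence of characteristic functions. Lemma 3, with a phase absorbed into $\xi$, gives

$$
\Big|\mathbb E\exp\big[2i\,\mathrm{Re}\big(\bar\xi e^{iz_+\tau}Z_+(\tau)\big)\big]-e^{-|\xi|^2}\Big|\le C_{|\xi|}e^{\gamma\tau}.
$$

Letting $\tau\to-\infty$ identifies the law of $\zeta$. The limit is thus independent of the subsequence. ∎

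The delay is $\Theta/2\gamma$, where $\Theta=-\ln|\zeta|^2$ has the Gumbel law.

## V. LONG-TIME LIMIT OF THE SEMICLASSICAL ORBIT

We now prove Theorem 1. The use of nonradiating limits and Titchmarsh's theorem follows Komech and Komech (2007). Their Klein-Gordon model has a bounded spectral gap. Our gap is a half-line, so an additional argument is needed to make the spectrum compact.

### A. Emitted radiation

We use $\hat u(z)=\int e^{iz\tau}u(\tau)d\tau$. The *spectrum* of a bounded function is the support of this distribution on the real axis.

For $a>0$, the function $1/(k+a)$ is the transform of the causal kernel

$$
\ell_a(t)=\frac i\pi\int_0^\infty\frac{\sqrt\omega\,e^{-i\omega t}}{\omega+a^2}\,d\omega,\qquad |\ell_a(t)|\le C\min(t^{-1/2},t^{-3/2}).
$$

The integral is defined, and the bound obtained, by rotating $\omega$ to the negative imaginary axis. The bound is locally uniform in $a$. Write $\ell=\ell_1$.

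Equation (14) gives $\hat s=-k\hat E$ in the strip $0<\mathrm{Im}\,z<\gamma/2$. Since $k=1-\hat\ell+k^2\hat\ell$ and $k^2=-z$, we obtain

$$
\dot E=-is+i\,\ell*[(1+\Delta)s+wE]. \tag{15}
$$

Thus $s,w,E$ and their first derivatives are bounded.

The field is bounded in $\mathfrak h_1$. Testing Eq. (14) against $C_c^\infty(0,\infty)$ shows that $e^{i\omega\tau}c(\tau)$ converges weakly to

$$
c_{\rm out}=-ig\,\hat s\big|_{(0,\infty)}\in\mathfrak h_1 . \tag{16}
$$

This limit is nonzero. Otherwise $s$ would be the boundary value of a nonzero bounded holomorphic function in the upper half-plane. Such a function satisfies $\int\ln|s|\,(1+\tau^2)^{-1}d\tau>-\infty$ (Garnett, 1981), which is incompatible with exponential decay at $-\infty$.

Let $\tau_j\to\infty$. Along a subsequence, the translates of $(s,w,E)$ by $\tau_j$ converge locally uniformly. If $\hat\phi\in C_c^\infty(0,\infty)$, then $\phi*s$ is square integrable by Eq. (16). It is also uniformly continuous, so it tends to zero. Every limit of the translates of $s$ therefore has spectrum in $(-\infty,0]$.

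### B. Solutions that do not radiate

**Lemma 5.** *Let $(s,w,E)$ be bounded on $\mathbb R$, with $w$ real, and satisfy Eq. (15) and*

$$
i\dot s=\Delta s+wE,\qquad \dot w=-4\,\mathrm{Im}(\bar sE),\qquad 4|s|^2+w^2=1 .
$$

*If $s$ has spectrum in $(-\infty,0]$, then $w$ is constant and $s=s_0e^{i\mu\tau}$ with $\mu\ge0$.*

*Proof.* The claim is immediate if any of $s,w,E$ vanishes identically, so exclude these cases. Equation (15) implies $\hat s=-k\hat E$ on $\mathbb R\setminus\{0\}$. The spectra of $s$ and $E$ thus agree away from zero.

*Meromorphic continuation.* The translates of $(s,\bar s,w,E,\bar E)$ solve an autonomous polynomial differential equation in the Banach space of bounded continuous functions. By the holomorphic Picard theorem, these functions extend boundedly and holomorphically to a strip around $\mathbb R$. The spectral condition then makes $s$, $E$ and $D=i\dot s-\Delta s$ bounded and holomorphic in a half-plane $\mathrm{Im}\,\tau>-a_0$, with $a_0>0$.

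Write $u^*(\tau)=\overline{u(\bar\tau)}$. In the upper half-plane, $w=D/E$. The identities

$$
w=\frac{D^*}{E^*},\qquad s=\frac{1-w^2}{4s^*},\qquad E=\frac{i\dot s-\Delta s}w
$$

successively continue $w$, $s$ and $E$ meromorphically to the lower half-plane. They also show that, in each half-plane, $s$ is a quotient of bounded holomorphic functions.

*Absence of poles.* Let $\mathcal U$ be the set of points whose upward vertical ray contains no pole of $E$. It is open and connected, and on it we define the holomorphic function

$$
\Phi(\tau)=\frac1{2\sqrt\pi}\int_0^\infty\frac{E(\tau)-E(\tau+iy)}{y^{3/2}}\,dy .
$$

On the real axis, $\Phi$ is bounded and $\hat\Phi=|z|^{1/2}\hat E$ away from zero. Hence $s+\Phi$ has spectrum in $\{0\}$ and is constant, first on $\mathbb R$ and then on $\mathcal U$.

Suppose that $E$ has a pole. Choose one, $\tau_0$, that is highest on its vertical line. If $E(\tau_0+i\eta)\sim a\eta^{-p}$ as $\eta\downarrow0$, then

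$$
\Phi(\tau_0+i\eta)\sim\frac{a\,\eta^{-p-1/2}}{2\sqrt\pi}\int_0^\infty\frac{1-(1+x)^{-p}}{x^{3/2}}\,dx .
$$

The integral is positive. The meromorphic function $s$ cannot grow with a half-integer power, which is a contradiction. Thus $E$ and $s$ are entire. So is $w$, because $w^2=1-4ss^*$.

*Reduction to one frequency.* Krein's theorem states that an entire function which is a quotient of bounded holomorphic functions in each half-plane has exponential type (Levin, 1996). Therefore $s$ and $w$ have exponential type. Being bounded on $\mathbb R$, they have compact spectra, and so does $E$.

By Titchmarsh's theorem, the convex hulls of compact spectra add under multiplication (Hörmander, 1990, Theorem 4.3.3). Let $a_1\le0$ be the lowest point of the spectrum of $E$. Since $w$ is real, its spectrum has hull $[-d,d]$. The spectrum of $wE$ then reaches $a_1-d$, whereas that of $i\dot s-\Delta s$ lies in $[a_1,0]$. Hence $d=0$ and $w$ is constant. The same theorem, applied to the constant function $s\bar s$, reduces the spectrum of $s$ to one point. ∎

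### C. Approach to the family of bound states

Apply Lemma 5 to a limit $(s_*,w_*,E_*)$ from Sec. V.A. Testing Eq. (14) against $C_c^\infty(0,\infty)$ identifies the weak limit of $c(\tau_j)$ as

$$
c_*=-\frac{gs_0}{\omega+\mu}.
$$

It satisfies $E_*(0)=\langle g,c_*\rangle$ and $\|c_*\|^2\le(1+w_*)/2$.

If $s_0=0$, then $w_*=\pm1$. The value $-1$ would force $\|c(\tau_j)\|\to0$, contradicting $c_{\rm out}\ne0$. If $s_0\ne0$, square integrability forces $\mu=\kappa^2>0$, and the limit is a bound state (7). In this case, $w_*\le0$ would imply $\kappa^3\le(-\Delta)^{3/2}<1/4$. Then

$$
\|c_*\|^2>\frac{1-w_*^2}2\ge\frac{1+w_*}2,
$$

which is impossible. Thus every limit has $w_*>0$, and $\liminf_{\tau\to\infty}w>0$.

For $\tau$ beyond some $\tau_1$, define $\kappa(\tau)$ as the unique positive root of $\kappa^3+\Delta\kappa=w(\tau)$. It stays in a compact interval on which $\kappa>0$, $\kappa^3+\Delta\kappa>0$ and $3\kappa^2+\Delta>0$. We have shown that

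$$
Y:=E+s/\kappa(\tau)\to0 .
$$

### D. Selection of one bound state

To exclude a slow drift of $\kappa$, we prove that $Y$ is integrable. We use a modulation of the bound-state parameters, as in Buslaev *et al.* (2008).

Extend $\kappa(\tau)$ as a constant for $\tau<\tau_1$. Set $\mu=\kappa^2$ and $r=c+gs/(\omega+\mu)$. Then $Y=\langle g,r\rangle$ and

$$
i\dot r=\omega r+\frac{gf_1}{\omega+\mu}+\frac{gf_2}{(\omega+\mu)^2},\qquad f_1=i\dot s+\mu s,\quad f_2=-i\dot\mu s. \tag{17}
$$

For $\tau<\tau_1$, the sources are integrable. For $\tau>\tau_1$, the identity $\dot w=-4\,\mathrm{Im}(\bar sY)$ gives

$$
f_1=wY,\qquad f_2=B(|s|^2Y-s^2\bar Y),\qquad B=\frac{4\kappa}{3\kappa^2+\Delta}>0 .
$$

By Eq. (2), the response of $Y$ to $f_j$ has transform $-d_j(k)/k$, where

$$
d_1(k)=\frac1{\kappa(k+\kappa)},\qquad d_2(k)=\frac{k+2\kappa}{2\kappa^3(k+\kappa)^2}.
$$

We remove the singularity at $k=0$ by applying $1-\ell\,*$, whose multiplier is $k/(k+1)$. The result is

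$$
Y(\tau)=(\ell*Y)(\tau)-\sum_{j=1,2}\int_{-\infty}^\tau\Gamma_j\big(\tau-u;\kappa(u)\big)f_j(u)\,du,\qquad \hat\Gamma_j=\frac{d_j}{k+1}. \tag{18}
$$

The $\Gamma_j$ are finite sums of convolutions of $\ell$ and $\ell_\kappa$. They are continuous in $\kappa$ and have a common integrable majorant.

Let $\dot\vartheta=\mu$, $\eta=e^{-i\vartheta}Y$ and $\sigma=e^{-i\vartheta}s$. The parameter $p=(\kappa,\sigma)$ stays in a compact set $\mathcal I$, and $\dot p=O(|Y|)\to0$. For $\mathbf u=(\eta,\bar\eta)\mathbf 1_{\tau>\tau_1}$, Eq. (18) becomes

$$
\mathbf u(\tau)=\mathbf h(\tau)+\int_0^\infty\mathbf T(\tau,t)\,\mathbf u(\tau-t)\,dt,\qquad \mathbf h\in L^1. \tag{19}
$$

The kernel has an integrable majorant independent of $\tau$. For each $t$, we have $\mathbf T(\tau,t)-\mathbf T_{p(\tau)}(t)\to0$, where $\mathbf T_p$ is the kernel with frozen parameters.

*Invertibility at frozen parameters.* For real $\lambda$, put

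$$
k_+=k(\lambda-\mu+i0),\qquad k_-=\overline{k(-\lambda-\mu+i0)},\qquad m(k)=k+wd_1(k).
$$

Multiplying the rows of $\mathbf 1-\hat{\mathbf T}_p(\lambda)$ by $k_\pm+1$ gives

$$
\begin{pmatrix}
m(k_+)+B|\sigma|^2d_2(k_+)&-B\sigma^2d_2(k_+)\\
-B\bar\sigma^2d_2(k_-)&m(k_-)+B|\sigma|^2d_2(k_-)
\end{pmatrix}.
$$

Its determinant is $m(k_+)m(k_-)\{1+B|\sigma|^2[q(k_+)+q(k_-)]\}$, with

$$
q(k)=\frac{d_2(k)}{m(k)}=\frac{k+2\kappa}{2\kappa^2(k+\kappa)(\kappa k^2+\kappa^2k+w)} .
$$

One of $k_\pm$ is positive, and the other is nonnegative or purely imaginary. For $k\ge0$, both $m$ and $q$ are positive because $w>0$. For $k=iy$ with $y\ne0$, we have $m\ne0$ and

$$
\mathrm{Im}\,q=-\frac{y(2\kappa^3+w)}{2\kappa\,|k+\kappa|^2\,|\kappa k^2+\kappa^2k+w|^2}\ne0 .
$$

The determinant therefore never vanishes.

*Integrability.* We use Wiener's lemma with coefficients in $C(\mathcal I)$ (Bochner and Phillips, 1942). It states that the identity plus a kernel in $L^1(\mathbb R;C(\mathcal I))$ has a convolution inverse of the same form if its transform is invertible for all $(\lambda,p)$. Let $\mathbf 1+\mathbf R_p$ be the inverse of $\mathbf 1-\mathbf T_p$.

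Apply this inverse to Eq. (19), with $p=p(\tau)$ at each output time. We obtain

$$
\mathbf u(\tau)=\mathbf h_1(\tau)+\int\mathbf e(\tau,t)\,\mathbf u(\tau-t)\,dt,\qquad \mathbf h_1\in L^1,
$$

$$
\mathbf e(\tau,t)=\mathbf T(\tau,t)-\mathbf R_{p(\tau)}(t)+\int\mathbf R_{p(\tau)}(t')\,\mathbf T(\tau-t',t-t')\,dt' .
$$

This kernel vanishes for frozen parameters. By slow variation and dominated convergence, it tends to zero as $\tau\to\infty$ for almost every $t$, under a fixed integrable majorant. For large $T$, the function $e_T(t)=\sup_{\tau>T}|\mathbf e(\tau,t)|$ thus has $L^1$ norm below $1/2$.

The bounded function $v=|\mathbf u|\mathbf 1_{\tau>T}$ satisfies $v\le h_2+e_T*v$ for some nonnegative $h_2\in L^1$. Iteration gives $v\le\sum_{j\ge0}e_T^{*j}*h_2\in L^1$. Hence $Y\in L^1$.

It follows that $\dot w\in L^1$, so $w$ and $\kappa$ converge. The source in Eq. (17) is integrable in $\mathfrak h_1$, so $e^{i\omega\tau}r(\tau)$ converges in norm. Its limit is $c_{\rm out}$ by Eq. (16), which proves Eq. (9).

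If $w_\infty=1$, Eqs. (6) and (9) give $\Delta=\|\omega^{1/2}c_{\rm out}\|^2>0$. Finally, number conservation gives

$$
\frac{1+w_\infty}2=\frac{1-w_\infty^2}{8\kappa^3}+\|c_{\rm out}\|^2 .
$$

At $\Delta=0$, we have $\kappa^3=w_\infty$, and this identity forces $w_\infty>1/5$. Theorem 1 follows. ∎

## VI. LONG-TIME LIMIT OF THE QUANTUM EVOLUTION

### A. Trapping by the emitted light

Equation (4) combines energy and particle number in the manner used for orbital stability of solitons (Weinstein, 1986). Take the limiting $\kappa$ of Theorem 1, and put $\mu=\kappa^2$ and $R=(1+w_\infty)^2/4\kappa$. Uniformly in $t$,

$$
\int\|A(\omega)\psi_t\|^2d\omega+\frac{\|(W-w_\infty)\psi_t\|^2}{4\kappa}=R+o(1)\qquad(M\to\infty). \tag{20}
$$

We show that outgoing light permanently accounts for almost all of $R$.

The classical version of Eq. (20) holds without the error term. Together with Eq. (9), it gives $\|(\omega+\mu)^{1/2}c_{\rm out}\|^2=R$. For the orbit with seed $\zeta\ne0$, the classical counterpart of $A$ therefore equals $e^{-i\omega\tau}f_\zeta+o(1)$ in $\mathfrak h$, where $\|f_\zeta\|^2=R$.

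Given $\epsilon>0$, choose finitely many orthonormal $\phi_j\in C_c^\infty(0,\infty)$ with

$$
\sum_j\mathbb E|\langle\phi_j,f_\zeta\rangle|^2>R-\epsilon .
$$

Define the Heisenberg operators

$$
A_j(t)=\int\bar\phi_j(\omega)\,e^{i\omega(t-t_M)}A(\omega,t)\,d\omega .
$$

Proposition 4 and dominated convergence give

$$
\lim_{\tau\to\infty}\lim_{M\to\infty}\sum_j\|A_j(t_M+\tau)\psi_0\|^2>R-\epsilon. \tag{21}
$$

These modes subsequently decouple from the atoms. The atomic part of $A_j(t)$ is $S(t)$ times a rapidly decreasing function of $t-t_M$. By Eq. (3), its field part has time derivative

$$
-i\,\big\langle(\omega+\mu)^{1/2}\phi_j,\ e^{i\omega(t-t_M)}g\big\rangle\,S(t).
$$

This coefficient also decreases rapidly, because $\phi_j$ is smooth and supported away from the edge. Since $\|S\|\le1$,

$$
\sup_M\ \sup_{t\ge t_M+\tau}\|[A_j(t)-A_j(t_M+\tau)]\psi_0\|\to0\qquad(\tau\to\infty). \tag{22}
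$$

Let $\Pi_t$ project in $\mathfrak h$ onto the functions $e^{-i\omega(t-t_M)}\phi_j$. Regard $A\psi_t$ as a vector-valued element of $\mathfrak h$. Subtracting Eqs. (21) and (22) from Eq. (20) gives

$$
\|(1-\Pi_t)A\psi_t\|^2+\frac{\|(W-w_\infty)\psi_t\|^2}{4\kappa}\le3\epsilon\qquad\text{for all }t\ge t_M+\tau, \tag{23}
$$

provided that first $\tau$ and then $M$ are large enough.

### B. Inversion, bound field and coherence

Equation (23) proves the first assertion of Theorem 2(b). The operator in the second assertion is $\int\bar v A\,d\omega$, with $v=(\omega+\mu)^{-1/2}f\in\mathfrak h$. Its norm on $\psi_t$ is at most

$$
\|v\|\sqrt{3\epsilon}+\|\Pi_tv\|\sqrt{R+1}.
$$

By the Riemann-Lebesgue lemma, $\Pi_tv\to0$ as $t-t_M\to\infty$, which proves that assertion.

Taking $f=g$ shows that $\|(F+S/\kappa)\psi_t\|$ vanishes at late times. Moreover,

$$
i\dot S+\mu S=W(F+S/\kappa)-(W-w_\infty)S/\kappa+(\Delta_M-\Delta)S .
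$$

Since $[W,S]=O(1/M)$, the norm of this expression on $\psi_0$ also vanishes at late times. Integration gives the same property for $\|[S(t+u)-e^{i\mu u}S(t)]\psi_0\|$. The identity $S^\dagger S=(1-W^2)/4+O(1/M)$ completes the proof of (b).

For (a), it suffices to consider polynomials $f$. Divide the time axis into three parts.

- For $t\le t_M-\tau$, Lemma 2 shows that both distributions concentrate at $-1$ as $\tau\to\infty$.
- For $|t-t_M|\le\tau$, Proposition 4 and equicontinuity give uniform convergence.
- For $t\ge t_M+\tau$, Eqs. (9) and (23) show that both distributions concentrate at $w_\infty$ as $\tau\to\infty$.

For (c), let $\Delta^{(j)}\to\Delta$. Apply (b) at each fixed detuning $\Delta^{(j)}$ to choose increasing $M_j$ and times $t_j\ge t_{M_j}+j$ at which $\langle W\rangle_{t_j}$ is within $1/j$ of $w_\infty(\Delta^{(j)})$. Applying (b) again, now with $\Delta_{M_j}=\Delta^{(j)}$, gives $w_\infty(\Delta^{(j)})\to w_\infty(\Delta)$. Theorem 2 follows. ∎

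## VII. PERSPECTIVES

Band-edge superradiance leaves a permanent macroscopic polarization in the exact quantum theory. At leading order in $M$, vacuum fluctuations determine only the delay and the phase. For every fixed physical detuning, the remaining steady-state properties depend on a single number $w_\infty\in(1/5,1)$. The atoms have excited fraction $(1-w_\infty)/2$ and bind $(1-w_\infty^2)/(8w_\infty)$ photons each. The bound light has frequency $\beta M^{2/3}w_\infty^{2/3}$ below the edge.

We have characterized $w_\infty$ through a parameter-free orbit, but have obtained neither a closed form for it nor a convergence rate in $M$. The proof does not cover $\Delta\le\Delta_0$, where the final inversion may be positive and the determinant in Sec. V.D may vanish. Nor does it decide whether $w_\infty<1$ for every positive $\Delta$.

The results concern the Hamiltonian (1), whose use for a real material requires $\beta M^{2/3}$ to remain within the range of the effective-mass and rotating-wave approximations. Anisotropic band edges, atomic dephasing and spatially extended samples require further work.
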